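\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Cubics Explain the 4/3 Additive Spanner Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive spanner discards edges of a graph while lengthening no distance by
more than a prescribed amount. Abboud and Bodwin proved that spanners with
$O(n^{4/3-\eps})$ edges must in general have polynomial error, and that the same
holds for any encoding of a graph in $O(n^{4/3-\eps})$ bits.

We give a short, self-contained proof of both statements. It uses no
average-free sets, no convex sets of lattice points, and no alternation product.
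The hard graph is written down in one step, and its important shortest paths are
cubic polynomials. The exponent is $4/3$ because a cubic has four coefficients,
while a second difference involves three values.
\end{abstract}

\section{Introduction}

A \emph{$+k$ spanner} of an undirected unweighted graph $G$ is a spanning
subgraph $H$ in which $\dist_H(u,v)\le \dist_G(u,v)+k$ for all nodes $u,v$.
Small constant errors already allow large savings. Error $+2$ can be achieved
with $\widetilde O(n^{3/2})$ edges \cite{ACIM99}, error $+4$ with
$\widetilde O(n^{7/5})$ edges \cite{Che13}, and error $+6$ with $O(n^{4/3})$
edges \cite{BKMP10}. For years it was open whether larger constants would bring
the exponent closer to $1$. Abboud and Bodwin \cite{AB17} showed that they do
not: the exponent stays at $4/3$ even when the error is $n^{o(1)}$.

Their proof has four stages. It first builds a dense average-free set by
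Behrend's method \cite{Beh46}. Following Alon \cite{Alon02}, it turns this set
into a graph with many edge-disjoint unique shortest paths. It then combines two
copies of that graph in a path packing step, now called the \emph{alternation
product} and found earlier by Hesse \cite{Hes03}. Finally it applies the
\emph{obstacle product}, which replaces edges by long paths and nodes by cliques.

The other proofs that we know follow the same plan. Abboud, Bodwin, and Pettie
\cite{ABP18} use essentially the same graphs at the base of their hierarchy of
lower bounds. Huang and Pettie \cite{HP21} give a concise version with better
parameters. It replaces the average-free set by the extreme points of a lattice
ball, counted by a theorem of B\'ar\'any and Larman \cite{BL98}, and keeps the
other three stages. Further refinements \cite{LVWX22,BH22,BHVWX24} are aimed at
larger error bounds for spanners of linear size.

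\subsection{Our Results}

We show that the first three stages can all be replaced by one summation by
parts. This gives a new proof of the main theorem of \cite{AB17}.

\begin{theorem}[Abboud and Bodwin]\label{thm:main}
Given $\eps>0$, there are $\delta>0$ and $n$-node graphs $G_n$, one for each
sufficiently large $n$, such that every $+n^{\delta}$ spanner of $G_n$ has
$\omega(n^{4/3-\eps})$ edges.
\end{theorem}

The same graphs give the information theoretic form of their result, which also
covers emulators and distance oracles.

\begin{theorem}[Abboud and Bodwin]\label{thm:bits}
Given $\eps>0$, there is $\delta>0$ with the following property. If $n$-node
graphs are encoded as bitstrings so that every distance can be estimated within
$\pm n^{\delta}$ from the encoding, then some graph receives
$\omega(n^{4/3-\eps})$ bits.
\end{theorem}

Our $\delta$ is of order $\eps^2$, as is the one that comes out of the proof in
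\cite{AB17}. The only outside fact we use is that a polynomial of degree at most
three is determined by four of its values.

\section{The Construction}

We begin with the intuition and with the sources of the ideas. The proof itself
starts in Section~\ref{sec:start} and does not depend on the overview.

\subsection{Technical Overview}

We want many node pairs, each owning a private set of $k$ edges whose deletion
increases its distance by at least $k$. A spanner with error below $k$ must then
keep a separate edge for each pair.

Let $X$ be a box in $\Z^d$. A route through our graph spells out a sequence
$f(0),f(1),\dots$ of points of $X$. It traverses one long path, called a
\emph{segment}, for every three consecutive terms $(x,y,z)$, and a single edge
takes it from the segment for $(x,y,z)$ to the segment for $(y,z,w)$. So each
layer has $|X|^3$ segments, with $|X|^4$ edges leading to the next layer.

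Earlier proofs give all long paths the same length, and they obtain unique
shortest paths by carefully restricting which steps are allowed. We allow
\emph{every} step, and let the length of a segment grow with $\|x-2y+z\|^2$.
Cubic sequences minimize the total of these costs, so they are shortest routes.
An edge between two segments records four consecutive terms, so it belongs to at
most one cubic. When $d$ is large and $k$ is a small power of $|X|$, there are
almost $|X|^4$ cubics and the segment lengths are only a small power of $|X|$.
The graph then has little more than $|X|^3$ nodes.

Several ingredients are borrowed. Long paths joined by cliques, and the argument
that a detour pays either once on the long paths or once in every clique, are the
obstacle product idea of \cite{AB17}. Our two final counting arguments also
follow that paper. That squared norms take few values in high dimension is
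Behrend's observation \cite{Beh46}. For weighted graphs, Coppersmith and Elkin
\cite{CE06} forced unique shortest paths with Euclidean lengths, and Bodwin and
Hoppenworth \cite{BH23} did so with squared Euclidean lengths. Adding a large
constant to all lengths to prevent backward steps appears in \cite{HXX25}, and
overlapping windows of a sequence are familiar from de Bruijn graphs.
Lemma~\ref{lem:cubic} is a discrete form of the classical minimum property of
cubic splines \cite{Hol57,MS71}. The step that we have not seen elsewhere is to
use this property for spanners, where it supplies the uniqueness of the paths
while interpolation supplies their disjointness.

\subsection{Starting Point}\label{sec:start}

Fix integers $d\ge1$ and $k\ge2$, and write $[m]=\{1,\dots,m\}$. For a sequence
$f:\{0,\dots,k+2\}\to\Z^d$, define its second difference and its \emph{energy} by
\[
f''(i)=f(i-1)-2f(i)+f(i+1),
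\qquad
\En(f)=\sum_{i=1}^{k+1}\|f''(i)\|^2,
\]
where the norm is Euclidean. A \emph{cubic} is a sequence
$p(i)=a_0+a_1i+a_2i^2+a_3i^3$ with $a_0,\dots,a_3\in\Z^d$.

\begin{lemma}\label{lem:cubic}
If $f$ agrees with a cubic $p$ at $0,1,k+1,k+2$ and $f\ne p$, then
$\En(f)\ge\En(p)+1$.
\end{lemma}

\begin{proof}
The difference $e=f-p$ vanishes outside $\{2,\dots,k\}$. Collecting the terms
that contain each $e(j)$ gives
\[
\sum_{i=1}^{k+1}\langle p''(i),e''(i)\rangle
=\sum_{j=2}^{k}\langle p''(j-1)-2p''(j)+p''(j+1),\,e(j)\rangle=0,
\]
because $p''(i)=2a_2+6a_3i$ is affine in $i$. Hence $\En(f)=\En(p)+\En(e)$. If
$j$ is the first index with $e(j)\neq0$, then $e''(j-1)=e(j)$ is a nonzero
integer vector, so $\En(e)\ge1$.
\end{proof}

\subsection{The Graph}

Let $P$ be the set of cubics whose four coefficient vectors lie in $[k^d]^d$.
Thus $|P|=k^{4d^2}$. Put
\[
M=4(k+2)^3k^d,\qquad X=[M]^d,\qquad L=2k+k\max_{p\in P}\En(p).
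\]
Every $p\in P$ takes its values in $X$. We define an unweighted graph $G$ as
follows.

\paragraph{The Segments.}
For each $i\in[k+1]$ and $x,y,z\in X$, create a path $S_i(x,y,z)$ on new nodes,
with
\[
L+k\,\|x-2y+z\|^2
\]
edges. Label its \emph{lower end} $(i-1,x,y)$ and its \emph{upper end} $(i,y,z)$.
The first entry of a label is its \emph{level}.

\paragraph{The Clique Edges.}
Join every two ends that have the same label. This completes $G$.

\paragraph{The Pair Set.}
For a sequence $f$ with values in $X$, write $S_i(f)$ for
$S_i(f(i-1),f(i),f(i+1))$. Let $p\in P$. For each $i\in[k]$, the upper end of
$S_i(p)$ and the lower end of $S_{i+1}(p)$ are both labeled $(i,p(i),p(i+1))$, so
a clique edge joins them. Let $C_p$ be the set of these $k$ edges. Together with
$S_1(p),\dots,S_{k+1}(p)$ they form a path $\rho_p$, which runs from a node $s_p$
at level $0$ to a node $t_p$ at level $k+1$ and has length
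\[
D_p=(k+1)L+k\,\En(p)+k .
\]

\subsection{Proof of Correctness}

\begin{claim}\label{cl:disjoint}
The sets $C_p$, for $p\in P$, are pairwise disjoint.
\end{claim}

\begin{proof}
An edge of $C_p$ identifies the two segments $S_i(p)$ and $S_{i+1}(p)$ that it
joins. These give $i$ and the four values $p(i-1),\dots,p(i+2)$, which determine
$p$.
\end{proof}

\begin{claim}\label{cl:needed}
Every $s_p$--$t_p$ path in $G$ of length less than $D_p+k$ contains an edge of
$C_p$.
\end{claim}

\begin{proof}
Let $\pi$ be such a path, which we may take to be simple. Interior nodes of
segments have degree two, so $\pi$ consists of whole segments and clique edges.
The choice of $L$ gives $D_p+k\le(k+2)L$, so $\pi$ contains at most $k+1$
segments. A segment changes the level by one, a clique edge preserves the label,
and $\pi$ must get from level $0$ to level $k+1$. It therefore traverses exactly
$k+1$ segments, all upward.

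The upper end of each of these segments has the same label as the lower end of
the next. So the segments are $S_1(f),\dots,S_{k+1}(f)$ for a single sequence
$f$. The labels of $s_p$ and $t_p$ show that $f$ agrees with $p$ at
$0,1,k+1,k+2$. Let $r_i$ be the number of clique edges of $\pi$ between $S_i(f)$
and $S_{i+1}(f)$. Segments are node-disjoint, so $r_i\ge1$. Adding up lengths,
\[
k\;>\;|\pi|-D_p\;\ge\;k\bigl(\En(f)-\En(p)\bigr)+\sum_{i=1}^{k}(r_i-1).
\]
It follows that $\En(f)<\En(p)+1$, and so $f=p$ by Lemma~\ref{lem:cubic}. The
same inequality now forces $r_i=1$ for some $i$. That single edge joins the upper
end of $S_i(p)$ to the lower end of $S_{i+1}(p)$, so it lies in $C_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first count nodes, treating $d$ as a constant. For $x,y,z\in X$ we have
$\|x-2y+z\|^2\le4dM^2$. Hence $L=O(k^2M^2)$, and each of the $(k+1)M^{3d}$
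segments has $O(k^2M^2)$ nodes. Since $M=O(k^{d+3})$, the number of nodes of $G$
is
\[
O(k^3M^{3d+2})=O(k^{3d^2+11d+9}).
\]
For large $k$ this is at most $k^c$, where $c=3d^2+11d+10$.

As $d$ grows, $4d^2/c$ tends to $4/3$. Fix $d$ with $4d^2/c>4/3-\eps$; the value
$d=\lceil5/\eps\rceil$ works. Set $\delta=1/(2c)$. Given a large $n$, take
$k=\lfloor n^{1/c}\rfloor$, and obtain $G_n$ by adding isolated nodes to $G$
until it has $n$ nodes. Then
\begin{equation}\label{eq:params}
|P|=k^{4d^2}=\omega(n^{4/3-\eps})
\qquad\text{and}\qquad
k>2n^{\delta}.
\end{equation}

Let $H$ be a spanning subgraph of $G_n$ with fewer than $|P|$ edges. By
Claim~\ref{cl:disjoint}, there is a $p\in P$ such that $H$ has no edge of $C_p$.
By Claim~\ref{cl:needed},
\[
\dist_H(s_p,t_p)\ge D_p+k\ge\dist_{G_n}(s_p,t_p)+k,
\]
so $H$ is not a $+n^\delta$ spanner.
\end{proof}

\subsection{Strong Incompressibility}

Each set $C_p$ can be kept or deleted independently of the others, and so it
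stores one bit.

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Keep the parameters above. For $T\subseteq P$, let $G^T$ be $G_n$ with the edges
of $\bigcup_{p\in T}C_p$ deleted. If $p\notin T$, then $\rho_p$ survives by
Claim~\ref{cl:disjoint}, and $\dist_{G^T}(s_p,t_p)\le D_p$. If $p\in T$, then
$\dist_{G^T}(s_p,t_p)\ge D_p+k$ by Claim~\ref{cl:needed}. Since $k>2n^\delta$,
estimates of these distances within $\pm n^\delta$ determine $T$. The $2^{|P|}$
graphs $G^T$ must therefore have distinct encodings. There are fewer than
$2^{|P|}$ bitstrings of length less than $|P|$, so some encoding has at least
$|P|$ bits. By \eqref{eq:params}, this is $\omega(n^{4/3-\eps})$.
\end{proof}

\section{Conclusion}

The $4/3$ lower bound follows from two properties of cubics: they minimize an
energy that can be computed three values at a time, and they are determined by
four values. Once the long paths of the obstacle product are allowed to have
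different lengths, these properties do the work of the average-free set and the
alternation product.

\paragraph{Near-Linear Size.}
We chose our parameters for ease of checking, and the resulting $\delta$ is small.
In particular, we do not recover the separate $n^{1/22-o(1)}$ error bound of
\cite{AB17} for near-linear size, or the bounds $\Omega(n^{3/17})$ for
linear-size spanners and $\Omega(n^{1/14})$ for linear-size emulators in
\cite{BHVWX24}. We do not know whether segments of unequal length can simplify
those results too.

\begin{thebibliography}{99}

\bibitem{AB17}
A.~Abboud and G.~Bodwin.
The 4/3 additive spanner exponent is tight.
\emph{J. ACM} 64(4), 2017. arXiv:1511.00700.

\bibitem{ABP18}
A.~Abboud, G.~Bodwin, and S.~Pettie.
A hierarchy of lower bounds for sublinear additive spanners.
\emph{SIAM J. Comput.} 47(6):2203--2236, 2018.

\bibitem{ACIM99}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
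Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.} 28(4):1167--1181, 1999.

\bibitem{Alon02}
N.~Alon.
Testing subgraphs in large graphs.
\emph{Random Structures Algorithms} 21, 2002.

\bibitem{BL98}
I.~B\'ar\'any and D.~G. Larman.
The convex hull of the integer points in a large ball.
\emph{Math. Ann.} 312, 1998.

\bibitem{BKMP10}
S.~Baswana, T.~Kavitha, K.~Mehlhorn, and S.~Pettie.
Additive spanners and $(\alpha,\beta)$-spanners.
\emph{ACM Trans. Algorithms} 7(1), 2010.

\bibitem{Beh46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{BH22}
G.~Bodwin and G.~Hoppenworth.
New additive spanner lower bounds by an unlayered obstacle product.
\emph{FOCS}, 2022. arXiv:2207.11832.

\bibitem{BH23}
G.~Bodwin and G.~Hoppenworth.
Folklore sampling is optimal for exact hopsets: confirming the $\sqrt n$ barrier.
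\emph{FOCS}, 2023. arXiv:2304.02193.

\bibitem{BHVWX24}
G.~Bodwin, G.~Hoppenworth, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Additive spanner lower bounds with optimal inner graph structure.
arXiv:2404.18337, 2024.

\bibitem{Che13}
S.~Chechik.
New additive spanners.
\emph{SODA}, 2013.

\bibitem{CE06}
D.~Coppersmith and M.~Elkin.
Sparse sourcewise and pairwise distance preservers.
\emph{SIAM J. Discrete Math.} 20(2):463--501, 2006.

\bibitem{Hes03}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
\emph{SODA}, 2003.

\bibitem{Hol57}
J.~C. Holladay.
A smoothest curve approximation.
\emph{Math. Tables Aids Comput.} 11, 1957.

\bibitem{HXX25}
G.~Hoppenworth, Y.~Xu, and Z.~Xu.
New separations and reductions for directed hopsets and preservers.
\emph{SODA}, 2025. arXiv:2411.08151.

\bibitem{HP21}
S.-E. Huang and S.~Pettie.
Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts.
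\emph{SIAM J. Discrete Math.} 35(3):2129--2144, 2021.

\bibitem{LVWX22}
K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Better lower bounds for shortcut sets and additive spanners via an improved
alternation product.
\emph{SODA}, 2022. arXiv:2110.15809.

\bibitem{MS71}
O.~L. Mangasarian and L.~L. Schumaker.
Discrete splines via mathematical programming.
\emph{SIAM J. Control} 9, 1971.

\end{thebibliography}

\end{document}
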